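\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Nonsolvable groups of automorphisms and Fitting height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an arbitrary finite group $A$ act coprimely on a finite group $G$, and let
$\ell(A)$ be the length of a longest chain of subgroups of $A$. We prove that if
$G$ has odd order then every nilpotent $AC_G(A)$-invariant subgroup of $G$ lies
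in the Fitting term $F_{4\ell(A)+5}(G)$.

As an application, the Fitting height of a solvable group $G$ is bounded in terms
of $\ell(A)$ and the Fitting height of $C_G(A)$. This removes from Thompson's
theorem of 1964 the hypothesis that $A$ is solvable.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
All groups in this paper are finite. Let $A$ act coprimely on the solvable group
$G$. Write $h(G)$ for the Fitting height of $G$ and $\ell(A)$ for the length of a
longest chain of subgroups of $A$. Thompson \cite{Th} proved that if $A$ is
solvable then $h(G)$ is bounded in terms of $\ell(A)$ and $h(C_G(A))$. His bound
was improved by Kurzweil \cite{K1}, and Turull \cite{T1} found the best possible
one. These proofs descend a composition series of $A$ to the case of prime order,
so they do not apply when $A$ is nonsolvable. Kurzweil \cite{K2} treated certain
nonsolvable groups $A$, and Turull \cite{T2,T3} obtained strong bounds under
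regular orbit hypotheses; see the survey \cite{T4}. To the best of our knowledge,
it has remained open whether Thompson's theorem holds for every $A$. We show in
\S\ref{th} that it does:
\[
    h(G) \leq (4\ell(A)+5)\,(h(C_G(A))+1).
\]

The form of our main theorem comes from Flavell's work \cite{I,II} on the position of the
$AC_G(A)$-invariant subgroups within $G$, and one step of the proof has a parallel
there. The fixed points of $A$ form a diagonal
along each $A$-orbit of direct factors. A subgroup that commutes with this diagonal
must preserve the orbit, and coprimeness then makes it fix every factor. In
\cite[Lemmas~4.1, 4.2 and 7.7]{II} the factors are components and the outcome is a
local to global theorem for elementary abelian $A$. Here the factors are the
homogeneous components of chief factors and $A$ is arbitrary. The resulting local
to global theorem is proved in \S\ref{lg}.

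The new ingredient is a way of following the stabilizer in $A$ of a factor down
the Fitting series. No regular orbit hypothesis is needed, because a coprime module
and its dual have the same point stabilizers. The stabilizer never has to grow,
and it shrinks at least once in every four steps. Permutation isomorphisms of this
kind were exploited, for another purpose, by Hartley and Turull \cite{HT}. The
steps at which a group of class two appears are dealt with in \S\ref{two}.

We use the Odd Order Theorem, and two results of Halasi and Podoski \cite{HP} that
rest on the classification of the finite simple groups.

\section{Fitting chains}\label{fc}
Actions are written on the right, $A_\omega$ is the stabilizer of $\omega$ in $A$,
and $V^*$ is the dual of $V$. The standard facts on coprime action are used freely.
This section concerns the following situation.

\begin{Hypothesis}\label{fc:1}\mbox{}
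\begin{itemize}
\item $A$ acts coprimely on the group $G \neq 1$ of odd order.
\item $\Gamma = AG$, $h = h(G)$, and $F_j = F_j(G)$ is the $j$th term of the upper
      Fitting series.
\end{itemize}
\end{Hypothesis}

The next definition is a variant of the chains of Dade \cite{D} and the towers of
Turull \cite{T1}. It uses normal sections only.

\begin{Definition}\label{fc:2}
A \emph{Fitting chain} consists of subgroups $K_0,\ldots,K_{h-2}$ of $G$ that are
normal in $\Gamma$, chief factors $V_1,\ldots,V_{h-1}$ of $\Gamma$ below $G$, and
primes $p_0,\ldots,p_{h-1}$, with the following properties. Here $P_i$ denotes the
image of $K_i$ in $\GL(V_{i+1})$.
\begin{enumerate}
\item[(a)] $V_i$ and $P_i$ are nontrivial $p_i$-groups, and $p_i \neq p_{i+1}$.
\item[(b)] If $1 \leq i \leq h-2$ then $P_i = [P_i,K_{i-1}]$ has exponent $p_i$,
      the subgroup $Z_i = C_{P_i}(K_{i-1})$ is central in $P_i$, and
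      $P_i/Z_i$ is $\Gamma$-isomorphic to $V_i$.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{fc:3}
There is a Fitting chain.
\end{Lemma}
\begin{proof}
For $0 \leq i \leq h-1$ we choose a nontrivial $\Gamma$-invariant $p_i$-subgroup
$R_i$ of $F_{h-i}/F_{h-i-1}$, and let $K_i$ be generated by the $p_i$-elements of
its inverse image in $G$. Let $R_0$ be any nontrivial Sylow subgroup of $G/F_{h-1}$.

Suppose $R_{i-1}$ has been chosen. Put $\overline G = G/F_{h-i-1}$ and
$F = F(\overline G)$. Then $\overline{K}_{i-1}F/F$ is a nontrivial $p_{i-1}$-group.
As $\overline{K}_{i-1}F$ is not nilpotent, there is a prime $p_i \neq p_{i-1}$ such
that $K_{i-1}$ does not centralize $O_{p_i}(F)$. Let $R_i$ be minimal among the
$\Gamma$-invariant subgroups of $O_{p_i}(F)$ that are not centralized by $K_{i-1}$.

We now argue as in the Hall--Higman reduction. The subgroup $Z = C_{R_i}(K_{i-1})$
contains every proper $\Gamma$-invariant subgroup of $R_i$, so $V_i = R_i/Z$ is a
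chief factor. If $[R_i,K_{i-1}] \leq Z$ then every $p_{i-1}$-element of $K_{i-1}$
centralizes $R_i$, which is not so. Hence $R_i = [R_i,K_{i-1}]$. Since
$C_\Gamma(Z)$ is normal in $\Gamma$ and contains $K_{i-1}$, we get $Z \leq Z(R_i)$.
As $p_i$ is odd, $y \mapsto y^{p_i}$ is a homomorphism $R_i \to Z$. It is trivial
on $[R_i,K_{i-1}]$, so $R_i$ has exponent $p_i$.

Finally, $F_{h-i-1}$ centralizes the chief factor $V_{i+1}$, while $K_i$ does not.
So $P_i$ is the quotient of $R_i$ by a proper $\Gamma$-invariant subgroup, and
(a) and (b) follow.
\end{proof}

\section{Preliminaries}\label{pr}

\begin{Theorem}[Halasi--Podoski]\label{pr:1}
Let $p$ be an odd prime and $B$ a $p'$-group.
\begin{enumerate}
\item[(a)] If $X$ is a finite faithful $\F_pB$-module then $B$ has a regular orbit
      on $X \oplus X$. In particular $|B| \leq |X|^2$.
\item[(b)] If $B$ acts on the finite set $\Omega$ then there is a map
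      $\lambda\colon \Omega \to \F_p$ such that any element of $B$ preserving
      $\lambda$ acts trivially on $\Omega$.
\end{enumerate}
\end{Theorem}
\noindent These are the main theorem of \cite{HP} and the theorem on regular
partitions in \cite[\S2]{HP}.

The next lemma is an analogue of the diagonal argument of \cite[\S4]{II} and
\cite[Lemma~3.8]{I}, stated for modules.

\begin{Lemma}\label{pr:2}
Let $A$ act coprimely on $Q$, let $AQ$ act on the set $\Omega$, and let
$\omega \in \Omega$ be a point that $Q$ does not fix.
\begin{enumerate}
\item[(a)] There exists $x \in Q$ with $\omega^x \notin \omega^A$.
\item[(b)] Let $V = \bigoplus_{\alpha\in\Omega} V_\alpha$ be an $AQ$-module with
      $V_\alpha^g = V_{\alpha^g}$ for all $\alpha$ and $g$, and let
      $u \in C_{V_\omega}(A_\omega)$. Then there exist $c \in C_V(A)$ and
      $x \in Q$ such that $c - c^x$ has $\omega$-component $u$.
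\end{enumerate}
\end{Lemma}
\begin{proof}
(a). Otherwise $\omega^A$ is an orbit of $AQ$. The orbits of $Q$ on it have a common
length, which divides both $|Q|$ and $|A|$. Then $Q$ fixes $\omega$.

(b). Let $c$ be the sum of the $u^a$ over a transversal to $A_\omega$ in $A$, and
take $x$ with $\omega^{x^{-1}} \notin \omega^A$.
\end{proof}

\noindent The same sum shows, for any $\omega$, that $C_V(A)$ projects onto
$C_{V_\omega}(A_\omega)$.

\begin{Lemma}\label{pr:3}
Let the $p'$-group $B$ act affinely on a finite affine space $Y$ over $\F_p$ with
translation space $X$. Let $Y_0$ be either empty or a proper $B$-invariant affine
subspace of $Y$. If $\xi \in X$ or $\xi \in X^*$, then there exists
$y \in Y \setminus Y_0$ with $B_y \leq B_\xi$.
\end{Lemma}
\begin{proof}
We have $|C_X(E)| = |C_{X^*}(E)|$ for all $E \leq B$. By Burnside's theorem on marks,
$X$ and $X^*$ are isomorphic $B$-sets, so we may suppose $\xi \in X$. Now $B$ fixes a
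point of $Y$, which can be taken in $Y_0$ if $Y_0$ is nonempty. Use this point as
origin to identify $Y$ with $X$. If $\xi \notin Y_0$, take $y = \xi$. Otherwise
write $X = Y_0 \oplus X_1$ with $X_1$ a $B$-submodule, and take $y = \xi + x_1$
with $0 \neq x_1 \in X_1$.
\end{proof}

\section{Groups of class two}\label{two}
The aim of this section is to produce fixed vectors in the following setting.

\begin{Hypothesis}\label{two:1}\mbox{}
\begin{itemize}
\item $p$ is an odd prime, $P$ is a group of exponent $p$ and class two, and $B$ is
      a $p'$-group acting on $P$.
\item $k$ is an algebraically closed field whose characteristic does not divide $|BP|$.
\item $\theta$ is a nonlinear irreducible character of $P$ over $k$, and $M \neq 0$
      is a finite dimensional $k[BP]$-module all of whose irreducible
      $P$-submodules afford $\theta$.
\end{itemize}
\end{Hypothesis}

\noindent The group $P/\ker\theta$ is extraspecial. Let $Z(\theta)$ be the inverse
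image of its centre and put
\[
    W = W_\theta = P/Z(\theta).
\]
Commutation makes $W$ a nondegenerate symplectic space over $\F_p$, on which $B$
acts by isometries. \emph{Isotropic} will mean totally isotropic.

\begin{Lemma}\label{two:2}\mbox{}
\begin{enumerate}
\item[(a)] Let $I$ be an isotropic $B$-submodule of $W$ containing a vector whose
      stabilizer is $K = C_B(I)$. If $C_M(K) \neq 0$ then $C_M(B) \neq 0$.
\item[(b)] If an element of $P \setminus Z(\theta)$ centralizes $C_M(B)$ then
      $C_M(B) = 0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $I$ be any isotropic $B$-submodule and let $R$ be its inverse image in $P$.
Then $R/\ker\theta$ is abelian. Let $Y$ be the set of linear characters of $R$ that
extend the character by which $Z(\theta)$ acts on $M$. It is an affine space with
translation space $I^* \cong W/I^\perp$, the translations being induced by
conjugation in $P$. We have $M = \bigoplus_{f \in Y} M_f$.

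Let $f_0 \in Y$ be fixed by $B$ and let $J$ be a $B$-invariant complement to
$I^\perp$ in $W$. Each $f \in Y$ is the translate of $f_0$ by a unique $w \in J$.
Then $B_f$ fixes $w$, so $w$ is the image of an element of $C_P(B_f)$. Hence
\[
    M_f \cong M_{f_0} \quad\mbox{as $B_f$-modules.} \tag{$*$}
\]

(a). $K$ fixes every point of $Y$, so $(*)$ gives $C_{M_f}(K) \neq 0$ for all $f$.
By Lemma~\ref{pr:3} some $f$ has $B_f = K$. Thus $C_M(B) \neq 0$.

(b). Suppose $C_M(B) \neq 0$ and let $R_0$ be its centralizer in $P$. Then $R_0$ is
$B$-invariant and fixes a nonzero vector, so its image $I \neq 0$ in $W$ is
isotropic. As $R = R_0Z(\theta)$, we have $C_M(B) \leq M_{f_0}$ for a single $f_0$,
which is fixed by $B$. For $f \neq f_0$, $(*)$ gives $C_{M_f}(B_f) \neq 0$. So
$C_M(B)$ projects nontrivially to $M_f$, a contradiction.
\end{proof}

\begin{Lemma}\label{two:3}
Let $r \neq p$ be a prime and $N$ an elementary abelian $r$-group on which $B$ acts.
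Suppose that the action of $B$ on $W$ extends to an action of $BN$ by isometries, with
$C_W(N) = 0$. Let $0 \neq \omega \in \Hom(N,\F_r)$, $N_0 = \ker\omega$ and
$E = B_\omega$. If $C_W(EN_0) \neq 0$ and $C_M(E) \neq 0$ then $C_M(B) \neq 0$.
\end{Lemma}
\begin{proof}
Put $\widetilde E = N_B(N_0)$ and $U = C_W(EN_0)$. Then $U$ is nondegenerate and
$\widetilde EN$-invariant. The group $C = \widetilde E/E$ is cyclic and permutes the
nontrivial characters of $N/N_0$ semiregularly. Since $C_U(N) = 0$, it follows that
$U$ is a free $\F_pC$-module. Its rank is the dimension of the nondegenerate space
$C_U(C)$, so is at least $2$.

Consequently $U$ contains an isotropic copy of each irreducible $\F_pC$-module $S$.
Indeed, any copy will do if $S$ is not self-dual or has dimension $1$. In the
remaining case, the homogeneous component of $S$ is a Hermitian space of dimension at
least $2$ over the field $\operatorname{End}_C(S)$, and so has a nonzero isotropic
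vector.

Choose $0 \neq t \in C_U(C)$. If $C \neq 1$, choose a faithful irreducible isotropic
submodule $S \leq U$ and $0 \neq s \in S$. If $C = 1$, put $S = 0$ and $s = 0$. Then
$I_0 = S \oplus \langle t\rangle$ is isotropic, and the vectors $s + ct$ with
$c \in \F_p$ lie in distinct regular orbits of $C$.

Let $b_1,\ldots,b_n$ be a transversal to $\widetilde E$ in $B$. The subgroups
$N_0^{b_j}$ are distinct hyperplanes of $N$ and $C_W(N) = 0$, so the spaces
$U^{b_j}$ are pairwise orthogonal. Hence $I = \bigoplus_j I_0^{b_j}$ is an isotropic
$B$-submodule. Take $\lambda$ as in Theorem~\ref{pr:1}(b) for the action of $B$ on
the cosets $\widetilde Eb_j$, and put
\[
    w = \sum_j (s + \lambda(j)t)^{b_j}.
\]
An element of $B_w$ preserves $\lambda$, so it normalizes each $U^{b_j}$, and then it
lies in each $E^{b_j}$. Thus $B_w = C_B(I) \leq E$, and Lemma~\ref{two:2}(a) applies.
\end{proof}

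We also need an analogue in which $N$ is nonabelian.

\begin{Definition}\label{two:4}
A subgroup $N \leq \Sp(W)$ is \emph{nonlinear} if it has class two and odd prime
exponent $r \neq p$, and induces a nonabelian group on each irreducible $N$-submodule
of $W$. A \emph{block} is the sum of all the irreducible $N$-submodules that have the
same kernel as a given one. The group $N_U$ induced by $N$ on a block $U$ is
extraspecial, of order $re^2$ say, and $e$ is the \emph{degree} of $U$.
\end{Definition}

\noindent Dual modules have equal kernels, so $W$ is the orthogonal direct sum of the
blocks.

\begin{Lemma}\label{two:5}
Let $N \leq \Sp(W)$ be nonlinear and let $U$ be a block of degree $e$.
\begin{enumerate}
\item[(a)] As a symplectic module for $C_{\Sp(U)}(N_U)$, the space $U$ is the
      orthogonal sum of $e$ copies of a module $X$. In particular
      $|U| = |X|^e \geq p^{2r}$.
\item[(b)] If $g \in \GL(U)$ normalizes but does not centralize $N_U$ then
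      $|C_U(g)| \leq |U|^{2/3}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a). Let $T$ be a maximal abelian subgroup of $N_U$. There are $e$ complements $T_0$
to $Z(N_U)$ in $T$, and they are conjugate in $N_U$. As $C_U(Z(N_U)) = 0$, the space
$U$ is the orthogonal direct sum of the spaces $C_U(T_0)$.

(b). Choose $n \in N_U$ with $z = [g,n] \neq 1$. The absolutely irreducible
constituents of $U$ are faithful for $N_U$, so $\dim C_U(z) \leq (\dim U)/r$. Hence
$\frac23\dim U \leq \dim [U,z] \leq 2\dim [U,g]$.
\end{proof}

\begin{Lemma}\label{two:6}
Let $N \leq \Sp(W)$ be a nonlinear subgroup normalized by $B$, all of whose blocks
have degree at least $125$. Put $K = C_B(W)$ and suppose $C_M(K) \neq 0$.
\begin{enumerate}
\item[(a)] $C_M(B) \neq 0$.
\item[(b)] Suppose also that $B$ acts coprimely on a group $Q$ whose order is not
      divisible by $\operatorname{char} k$, that the action of $B$ on $P$ extends to
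      $BQ$, and that the action of $BP$ on $M$ extends to $BQP$. If $Q$ normalizes
      but does not centralize $N$, then $Q$ does not centralize $C_M(B)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The hypothesis and the conclusions depend only on the dimensions of spaces of fixed
points. So we may lift $M$ to characteristic zero and suppose $k = \mathbb C$. We may
also suppose $\ker\theta = 1$.

Now $P$ is the central product of the inverse images $P_U$ of the blocks $U$. Hence
\[
    M = \Bigl(\bigotimes_U \cH_U\Bigr) \otimes M_0,
\]
where $\cH_U$ is an irreducible unitary $P_U$-module of dimension $|U|^{1/2}$ and $P$
is trivial on $M_0$. Let $g$ belong to $B$, or to $BQ$ in case (b). There are
isometries $g_U\colon \cH_U \to \cH_{U^g}$, unique up to scalars, that induce the
isomorphisms $P_U \to P_{U^g}$ given by $g$. By Schur's Lemma, $g$ acts on $M$ as the
tensor product of the $g_U$ and an operator on $M_0$. In particular, these groups
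permute the lines of the spaces $\cH_U$, and $C_B(U)$ fixes every line of $\cH_U$.
Put $L_U = N_B(U)/C_B(U)$.

In case (b) we single out a block $U_1$ and an element $x \in Q$, and put
$U_2 = U_1^x$. If $Q$ moves a block, Lemma~\ref{pr:2}(a) lets us arrange that $U_1$ and
$U_2$ lie in different $B$-orbits. Otherwise $U_2 = U_1$, and we arrange that $x$ does
not centralize $N_{U_1}$. In that event no element of $L_{U_1}xL_{U_1}$ centralizes
$N_{U_1}$, because $|B|$ and $|Q|$ are coprime. Choose representatives for the
$B$-orbits of blocks, including $U_1$ and $U_2$ in case (b).

\begin{Claim}
For each representative $U$ there are vectors $v_{U,c} \in \cH_U$, $c \in \F_p$, such
that the family
$\cL_U = (\,v_{U,c}\,g_U \mid c \in \F_p,\ g \in L_U\,)$
is linearly independent. In case (b) they can be chosen so that also
$\langle \cL_{U_1}\rangle x_{U_1} \cap \langle \cL_{U_2}\rangle = 0$.
\end{Claim}
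\begin{proof}
Let $U$ be a representative, of degree $e$. Let $X$ be as in Lemma~\ref{two:5}(a) and
put $D = C_{L_U}(N_U)$. Then $D$ is faithful on $X$. Since $L_U$ normalizes the
$r$-group $N_U$ and has order prime to $p$, Theorem~\ref{pr:1}(a) gives
$|D| \leq |X|^2$. Also $L_U/D$ embeds in $\operatorname{Aut}(N_U)$. In our application
$|B|$ is prime to $r$, \emph{and we assume this from now on as part of the hypothesis
of the lemma}. Then $L_U/D$ is faithful on $N_U/Z(N_U)$, which has order $e^2$. A
second application of Theorem~\ref{pr:1}(a) gives
\[
    |L_U| \leq e^4|X|^2.
\]

We have $U \cong X \otimes \F_p^e$, where $\F_p^e$ carries the dot product and so
contains an isotropic plane. Hence $U$ has an isotropic $D$-submodule
$I \cong X \oplus X$. Let $R$ be its inverse image in $P_U$. By
Theorem~\ref{pr:1}(a) and Lemma~\ref{pr:3}, some eigenspace $\cH'$ of $R$ on $\cH_U$
has trivial stabilizer in $D$. Its dimension is $d = |X|^{e/2-2}$. Choose the vectors
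$v_{U,c}$ at random, all independently, in the form
$d^{-1/2}\sum_a \epsilon_a\mathbf e_a$. Here $(\mathbf e_a)$ is an orthonormal basis
of $\cH'$ and the $\epsilon_a$ are independent and uniform on the unit circle.

Let $v = v_{U,c}$ and suppose that $g$ normalizes $U$. If $g$ induces a nonidentity
element of $D$ then $vg_U$ is orthogonal to $v$. Suppose instead that $g$ does not
centralize $N_U$. For $y \in P_U$, conjugation by $yg_U$ is a monomial transformation
of $\operatorname{End}(\cH_U)$, with entries of modulus $1$, relative to a basis
indexed by $U$. Taking its trace and using Lemma~\ref{two:5}(b), we find
\[
    |\tr(yg_U)|^2 \leq |C_U(g)| \leq |U|^{2/3}.
\]
The projection $\pi$ onto $\cH'$ is an average of elements of $R$ with coefficients of
modulus $1$, so $\tr(\pi g_U)$ obeys the same bound. Therefore
\[
    \mathbb E\,|\langle vg_U, v\rangle|^2
    \leq \frac{|\tr(\pi g_U)|^2 + d}{d^2} \leq 2|X|^{4-e/3} =: \delta.
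\]
If $v'$ is a unit vector independent of $v$ then
$\mathbb E\,|\langle v',v\rangle|^2 \leq 1/d \leq \delta$.

Consider the family $\cL_U$. In case (b), treat $U_1$ and $U_2$ together by considering
instead the union of the families $\cL_{U_1}x_{U_1}$ and $\cL_{U_2}$; note that $e$ and
$|X|$ are the same for these two blocks. There are at most $2pe^4|X|^2$ vectors in the
family, and the inner product of any two of them has mean square at most $\delta$. As
$9 \leq p^2 \leq |X|$ and $e \geq 125$, the expected sum of the squared moduli of the
off-diagonal entries of the Gram matrix is at most
\[
    (2pe^4|X|^2)^2\,\delta \leq 8e^8|X|^{9-e/3} \leq 8e^8\,9^{9-e/3} < 1.
\]
So for some choice of the vectors the Gram matrix is invertible.
\end{proof}

Assign the colour $c$ to the $B$-conjugates of the lines $\langle v_{U,c}\rangle$. For
every block $U$, the coloured lines in $\cH_U$ are linearly independent and each has
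stabilizer $C_B(U)$ in $B$. Let $S_U$ be their span. Take $\lambda$ as in
Theorem~\ref{pr:1}(b) for the action of $B$ on the blocks. Choose $u_U \in \cH_U$
spanning a line of colour $\lambda(U)$, and put $u = \bigotimes_U u_U$. The stabilizer
in $B$ of the set of lines $\langle u_U\rangle$ is $K$. So the $|B:K|$ conjugates of
$\langle u\rangle$ are linearly independent.

As $K$ centralizes $P$, it acts on $M$ through $M_0$, and there is
$0 \neq m \in C_{M_0}(K)$. Let $z$ be the sum of the vectors $(u\otimes m)^b$ over a
transversal to $K$ in $B$. Then $0 \neq z \in C_M(B)$, which proves (a). Moreover $z$
lies in $(\bigotimes_U S_U)\otimes M_0$. In case (b) this space meets its image under
$x$ trivially, by the Claim. Hence $z^x \neq z$.
\end{proof}

\section{A local to global theorem}\label{lg}
Our main result is the following.

\begin{Theorem}\label{lg:1}
Let the group $A$ act coprimely on the group $G$ of odd order, and let $H$ be an
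$AC_G(A)$-invariant subgroup of $G$. Then
\[
    F(H) \leq F_{4\ell(A)+5}(G).
\]
\end{Theorem}

\noindent The proof needs three lemmas, all in the following setting.

\begin{Hypothesis}\label{lg:2}\mbox{}
\begin{itemize}
\item Hypothesis~\ref{fc:1} holds and a Fitting chain has been chosen.
\item $q$ is a prime and $Q$ is an $AC_G(A)$-invariant $q$-subgroup with
      $G = \langle Q^G\rangle$.
\end{itemize}
\end{Hypothesis}

\noindent Let $k_i$ be an algebraic closure of $\F_{p_i}$ and put
$\cV_i = V_i^* \otimes k_i$. For $1 \leq i \leq h-2$ put
$\Lambda_i = \Hom(P_i,\F_{p_i})$. We regard $V_i^*$ as a submodule of $\Lambda_i$.

\begin{Definition}\label{lg:3}
A point $\omega$ of a $\Gamma$-set is \emph{$d$-good} if $\ell(A_\omega) \leq d$ and
$Q$ does not fix $\omega$. For $1 \leq i \leq h-1$, let $d_i$ be the least $d$ such that
every $\Gamma$-orbit on $V_i^*\setminus\{0\}$ contains a $d$-good point.
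\end{Definition}

\noindent An orbit fixed pointwise by $Q$ is fixed pointwise by $G$, and
$C_{V_i^*}(G) = 0$. Thus $d_i$ exists and $0 \leq d_i \leq \ell(A)$.

\begin{Lemma}\label{lg:4}
If $p_i \neq q$ then $Q$ centralizes $C_{\cV_i}(A)$.
\end{Lemma}
\begin{proof}
Write $V_i = K/L$. Then $C_{V_i}(A)$ is the image of $C_K(A)$, and
$[C_K(A),Q] \leq K \cap Q \leq L$. So $C_{V_i}(A) = C_{V_i}(AQ)$. As $AQ$ is a
$p_i'$-group, the dimensions of these two spaces are unchanged on passing to $\cV_i$.
\end{proof}

\begin{Lemma}\label{lg:5}
Let $1 \leq i \leq h-2$.
\begin{enumerate}
\item[(a)] Every $\Gamma$-orbit on $\Lambda_i \setminus\{0\}$ contains a $d_i$-good
      point.
\item[(b)] Let $\mu \in V_{i+1}^*$. Suppose that $f \in \Lambda_i$ vanishes on
      $(P_i)_\mu$ and is not fixed by $Q$. Then some $\mu' \in \mu^{P_i}$ is not fixed
      by $Q$ and has $A_{\mu'} \leq A_f$.
\item[(c)] $d_{i+1} \leq d_i$.
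\end{enumerate}
\end{Lemma}
\begin{proof}
(a). We need only consider the orbit of an element $f \in \Lambda_i \setminus V_i^*$.
Put $T = C_\Gamma(V_i) \cap C_\Gamma(Z_i)$, a normal subgroup of $\Gamma$. The map
$t \mapsto f^t - f$ is a homomorphism $T \to V_i^*$. Let $X$ be its image, so that
$Y = f^T = f + X$.

Suppose $X = 0$. Then $K_{i-1}$ acts on $f + V_i^*$ through the $p_{i-1}$-group
$P_{i-1}$, and so has a fixed point there. That point is a nonzero element of
$\Lambda_i$, contrary to $P_i = [P_i,K_{i-1}]$. So $X \neq 0$.

After conjugating $f$, we may suppose that $X$ contains a $d_i$-good vector $\xi$. Let
$B$ be the stabilizer of $Y$ in $A$ and let $Y_0$ be the set of fixed points of $Q$ in
$Y$. If $Y_0$ is nonempty then $Q$ stabilizes $Y$ and moves $\xi$, so $Y_0$ is a proper
affine subspace. It is $B$-invariant. Lemma~\ref{pr:3} gives $y \in Y\setminus Y_0$
with $A_y = B_y \leq A_\xi$.

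(b). Let $O = \mu^{P_i}$ and let $Y$ be the set of $\Phi(P_i)$-orbits on $O$. Then $Y$
is an affine space with translation space $X = P_i/(P_i)_\mu\Phi(P_i)$. The stabilizer
of $O$ in $\Gamma$ acts affinely on $Y$, and $f \in X^*$. Put $B = A_O$. As in (a), the
set $Y_0$ of points of $Y$ fixed by $Q$ is empty or a proper $B$-invariant affine
subspace. Choose $y \in Y\setminus Y_0$ with $B_y \leq B_f$, and take any $\mu' \in y$.

(c). Let $0 \neq \mu \in V_{i+1}^*$. Since $C_{V_{i+1}^*}(P_i) = 0$, some nonzero
$f \in \Lambda_i$ vanishes on $(P_i)_\mu$. By (a), we may conjugate the pair $(\mu,f)$
to make $f$ a $d_i$-good point. Now use (b).
\end{proof}

\begin{Lemma}\label{lg:6}
Let $1 \leq i \leq h-2$ and suppose that $p_{i+1} \neq q$.
\begin{enumerate}
\item[(a)] If $P_i$ is abelian then $d_{i+1} < d_i$.
\item[(b)] If $i \geq 2$, $P_{i-1}$ is abelian and $P_i$ is nonabelian, then
      $d_{i+1} < d_{i-1}$.
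\item[(c)] If $i \geq 3$ and $P_{i-2}$, $P_{i-1}$ and $P_i$ are nonabelian, then
      $d_{i+1} < d_{i-1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\cV = \cV_{i+1}$ and let $0 \neq \mu \in V_{i+1}^*$. We must find a suitably good
point in the orbit of $\mu$. When $P_j$ is abelian we identify $\Lambda_j$ with
$\Hom(P_j,k_{j+1}^\times)$. Subscripts on vectors denote homogeneous components.

(a). Choose $\omega \in \Lambda_i$ with $\mu_\omega \neq 0$. Then $\omega$ is nonzero
and vanishes on $(P_i)_\mu$. By Lemma~\ref{lg:5} we may suppose that $\omega$ is
$d_i$-good, that $Q$ does not fix $\mu$, and that $A_\mu \leq A_\omega$.
Lemmas~\ref{pr:2}(b) and \ref{lg:4} give $C_{\cV_\omega}(A_\omega) = 0$. As
$\mu_\omega \neq 0$, we conclude that $A_\mu < A_\omega$.

\smallskip
Parts (b) and (c) begin in the same way. By Clifford's Theorem, every irreducible
constituent of $P_i$ on $\cV$ is nonlinear. Choose one, $\theta$, with
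$\mu_\theta \neq 0$, and put $W = W_\theta$. Then $W$ is a quotient of $V_i$, so
$W^* \leq V_i^*$. Since $K_{i-1}$ centralizes $P_i'$, the group $P_{i-1}$ acts on $W$
by isometries, and $C_W(P_{i-1}) = 0$.

The group $(P_i)_\mu$ fixes $\mu_\theta$, so its image in $W$ is isotropic. Hence some
nonzero $\xi \in W^*$ vanishes on $(P_i)_\mu$. Choose a nonzero
$\omega \in \Lambda_{i-1}$ that vanishes on $(P_{i-1})_\xi$. In case (b), do this by
choosing $\omega$ with $\xi_\omega \neq 0$. Now conjugate $(\mu,\theta,\xi,\omega)$
successively by elements of $\Gamma$, $K_{i-1}$ and $K_i$, as provided by
Lemma~\ref{lg:5}(a) and two applications of Lemma~\ref{lg:5}(b). The second step leaves
$\omega$ unchanged, and at the third step we need only change $\mu$. We obtain that
$\omega$ is $d_{i-1}$-good, that $Q$ does not fix $\mu$, and that
\[
    A_\mu \leq A_\xi \leq A_\omega.
\]
It remains to show that these three groups are not all equal. Suppose they are. Put
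$B = A_\theta$ and $M = \cV_\theta$, so that Hypothesis~\ref{two:1} holds. Recall that
$C_\cV(A)$ projects onto $C_M(B)$.

(b). The group $E = B_\omega$ fixes $\mu_\theta \neq 0$, and $E\ker\omega$ fixes the
nonzero vector $\xi_\omega \in W^*\otimes k_i$. Lemma~\ref{two:3}, with $N = P_{i-1}$,
gives $C_M(B) \neq 0$.

Next, $A_\omega$ fixes $\xi_\omega$. So the eigenspace of $V_i \otimes k_i$ dual to
$(\cV_i)_\omega$ contains an $A_\omega$-fixed vector $u$ with $\xi_\omega(u) \neq 0$.
By Lemma~\ref{pr:2}(b) there are $c \in C_{V_i\otimes k_i}(A)$ and $x \in Q$ with
$\xi_\omega(c - c^x) \neq 0$. By linearity we may take $c \in C_{V_i}(A)$. Lift $c$ to
$y \in C_{P_i}(A)$. Then $[y,x] \notin Z(\theta)$. But $y$ leaves $C_\cV(A)$ invariant
and, by Lemma~\ref{lg:4}, $x$ centralizes it. Thus $[y,x]$ centralizes $C_\cV(A)$ and
hence $C_M(B)$. This contradicts Lemma~\ref{two:2}(b).

(c). The image $N$ of $P_{i-1}$ in $\Sp(W)$ is nonlinear, and has order prime to $|B|$.
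The degree $e$ of any block satisfies $e^2 = |W_{\theta'}|$ for some constituent
$\theta'$ of $P_{i-1}$ on $\cV_i$. The image of $P_{i-2}$ in $\Sp(W_{\theta'})$ is also
nonlinear. As $p_{i-1}$ and $p_{i-2}$ are distinct odd primes, Lemma~\ref{two:5}(a)
gives
\[
    e \geq p_{i-1}^{\,p_{i-2}} \geq 125.
\]
Also $C_B(W) \leq A_\xi = A_\mu$, so $C_B(W)$ fixes $\mu_\theta$. Hence
Lemma~\ref{two:6} applies, and $C_M(B) \neq 0$. By Lemmas~\ref{pr:2}(b) and \ref{lg:4},
$Q$ fixes $\theta$ and centralizes $C_M(B)$.

On the other hand, $C_{P_{i-1}}(W)$ fixes $\xi$ and so lies in $\ker\omega$, while
$[P_{i-1},Q] \not\leq \ker\omega$. So $Q$ does not centralize $N$. This contradicts
Lemma~\ref{two:6}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lg:1}]
Put $n = 4\ell(A)+5$. It is enough to prove that each nontrivial $AC_G(A)$-invariant
$q$-subgroup $Q$ lies in $F_n(G)$. We use induction on $|G|$. If
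$G_0 = \langle Q^G\rangle$ is proper then $Q \leq F_n(G_0) \leq F_n(G)$. So we may
suppose that Hypothesis~\ref{lg:2} holds, and it suffices to show that $h \leq n$.

By Lemma~\ref{lg:5}(c) the sequence $(d_i)$ is nonincreasing. Of any two consecutive
primes $p_i$, at least one differs from $q$. We first note that
\[
    \mbox{if $1 \leq j \leq h-3$ and $P_j$ is abelian then $d_{j+2} < d_j$.}
\]
Indeed, if $p_{j+1} \neq q$ then Lemma~\ref{lg:6}(a) applies with $i = j$. Otherwise
Lemma~\ref{lg:6}(a) or (b) applies with $i = j+1$.

Now let $1 \leq j \leq h-5$. We claim that $d_{j+4} < d_j$. By the previous paragraph we
may suppose that $P_j$, $P_{j+1}$ and $P_{j+2}$ are nonabelian. If $p_{j+3} \neq q$ then
Lemma~\ref{lg:6}(c) applies with $i = j+2$. Otherwise Lemma~\ref{lg:6}(a) or (c) applies
with $i = j+3$. This proves the claim.

If $h > n$, then applying the claim $\ell(A)+1$ times gives
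$d_n \leq d_1 - \ell(A) - 1 < 0$, which is impossible.
\end{proof}

\section{A theorem of Thompson}\label{th}
We can now extend the theorem of \cite{Th} to all coprime operator groups.

\begin{Theorem}\label{th:1}
Let the group $A$ act coprimely on the solvable group $G$. Then
\[
    h(G) \leq (4\ell(A)+5)\,(h(C_G(A))+1).
\]
In particular, if $C_G(A) = 1$ then $h(G) \leq 4\ell(A)+5$.
\end{Theorem}
\begin{proof}
Put $n = 4\ell(A)+5$ and $C = C_G(A)$. If $|G|$ is even then $A$ has odd order and is
solvable. In that case $h(G) \leq h(C) + 2\ell(A)$ by \cite{T1}.

Suppose that $|G|$ is odd, and use induction on $h(C)$. If $C = 1$ then
Theorem~\ref{lg:1} applies to every $A$-invariant Sylow subgroup of $G$, whence
$G = F_n(G)$. If $C \neq 1$ then Theorem~\ref{lg:1} gives $F(C) \leq F_n(G)$. The fixed
point subgroup of $A$ on $G/F_n(G)$ is the image of $C$, so has Fitting height at most
$h(C)-1$. Thus $h(G/F_n(G)) \leq n\,h(C)$.
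\end{proof}

Write $h^*(G)$ for the length of the upper generalized Fitting series of $G$.

\begin{Corollary}\label{th:2}
Let the group $A$ act coprimely on the group $G$. Then $h^*(G)$ is bounded by a function
of $\ell(A)$ and $h^*(C_G(A))$.
\end{Corollary}
\begin{proof}
For solvable $A$, this is a theorem of Khukhro and Shumyatsky \cite{KS}. If $A$ is
nonsolvable then $G$ has odd order, so is solvable, and Theorem~\ref{th:1} applies.
\end{proof}

The constants above are not claimed to be best possible. We have not proved Turull's
inequality $h(G) \leq h(C_G(A)) + 2\ell(A)$ for nonsolvable $A$, nor the conjecture that
$h(G) \leq \ell(A)$ whenever $C_G(A) = 1$.

\end{document}
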